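\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}
\title[Sets of finite measure and their correlations]
{How sets of finite measure can fail to be determined by their $k$-point correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $k$ there are subsets of the line, of finite measure, whose
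correlations agree in all orders up to $k$ and which are not translates of one another.
In fact every set of finite measure is within arbitrarily small measure of uncountably
many inequivalent sets with common correlations up to order $k$. This answers, for all
$k$, a question of Jaming, Keleti and Kolountzakis.

The construction also works on the circle. For point processes this means that no fixed
number of moments determines the coding of an irrational rotation by a measurable window.
\end{abstract}
\maketitle

\section{Introduction}

Crystallographers, engineers and combinatorialists have all had reason to ask how much of
an object survives in its correlations. The $k$-point correlation, or \emph{$k$-deck}, of
a set $E\subset\RR$ of finite measure is the function
\[
\gamma_E^{(k)}(s_1,\dots,s_{k-1})=|E\cap(E-s_1)\cap\dots\cap(E-s_{k-1})|\,.
\]
It contains the decks of lower order, and it does not change when $E$ is translated. The
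$2$-deck, which is what diffraction measures, is well known to lose more than the position
of $E$. Is there some larger $k$ for which nothing else is lost?

There are good reasons to expect so. The $3$-deck determines bounded sets, and also open
sets whose gaps are bounded below \cite{JK}. In a finite cyclic group the $6$-deck
determines every subset, whatever the order of the group \cite{GM,P}; see \cite{AB,CO}
for recent work on other finite Abelian groups. Jaming and Kolountzakis \cite{JK} did
find, for each $k$, non-negative \emph{functions} on $\RR$ that are not determined by
their $k$-decks, but their examples are smooth. They asked whether the $3$-deck
determines every \emph{set} of finite measure. Keleti and Kolountzakis \cite[\S1]{KK}
record the question as open for general $k$.

Our main result (Thm.~\ref{main}) is that no $k$ suffices, and that the exceptional sets
are dense among the sets of finite measure.

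The starting point is the method of Deng and Moody \cite{DM}. They move the correlation
problem for a model set to a window in its internal space. There two windows with equal
correlations differ by a partial character, defined away from the \emph{extinctions}, the
zeros of the Fourier transform. If the extinctions have no interior, the partial
character extends to a character, that is, to a translation. We use both steps in the
opposite direction. Our sets are the sections, along parallel lines, of a single window
in $\RR\times\TT^{\NN}$. Translations of the internal space $\TT^{\NN}$ then supply
partial characters on $\RR$ that do not extend, provided the window has enough
extinctions (Prop.~\ref{cut}).

The difficulty is to give an indicator function so many extinctions. Sets of finite
measure with a spectral gap go back to Kargaev \cite{K}, and Nazarov and Olevskii
\cite{NO} constructed spectra of density zero. Here, however, gaps have to survive in the
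$k$-fold \emph{sumset} of the spectrum. What we need is a window all of whose
correlations up to order $k$, averaged over the internal space, are band-limited in the
physical variable. We call such windows \emph{slow} and build them by induction on $k$
(Thm.~\ref{slow}). A rounding operation (\S\ref{rounding}) uses a slow window of order
$k-1$ to make values coarser while keeping slowness of order $k$. An amplifier
(\S\ref{amplification}) restores the amplitude lost in rounding. Their composite is a
contraction, and its fixed point gives the next window.

Some of the ingredients have relatives elsewhere. Writing a variable as a sum of random
shares is the simplest form of secret sharing, cf.\ \cite{S}. The amplifier plays the
part of von Neumann's restoring organ \cite{vN}, and the fixed point is an endogenous
recursive tree process in the language of \cite{AlB}. No results from these sources are
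needed. Beyond standard analysis we use only Hoeffding's inequality.

In \S\ref{pp} we draw the consequence for pure point diffractive point processes.

\section{Decks and extinctions}\label{decks}

We put $\TT=\RR/\ZZ$ and $e(x)=e^{2\pi\ii x}$, and write $\|x\|$ for the distance from
$x$ to $\ZZ$. Functions are Borel, and are identified when they agree almost everywhere.
An \emph{internal space} $\Omega$ is a finite or countable power of $\TT$ with its Haar
probability measure. The letter $\BB$ stands for $\RR$ or $\TT$.

Let $F\ge0$ be bounded, integrable and non-zero on $X=\BB\times\Omega$. Its
\emph{spectrum} $D=D(F)=\{\chi\in\hat X:\hat F(\chi)\neq0\}$ is the complement of the set
of extinctions. It is symmetric and contains $0$, so the sumsets $mD=D+\dots+D$ increase
with $m$.

\begin{lemma}\label{sumset}
We have $\chi\notin mD$ if and only if $\hat P(\chi)=0$ for every product $P$ of $m$
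translates of $F$.
\end{lemma}

{\bf Proof:} We may take the last translate to be $F$ itself. The function
\[
(g_1,\dots,g_{m-1})\mapsto\int_X F(x+g_1)\cdots F(x+g_{m-1})F(x)\overline{\chi(x)}\,dx
\]
is continuous and integrable. Its Fourier transform is
$\hat F(\chi_1)\cdots\hat F(\chi_{m-1})\hat F(\chi-\chi_1-\dots-\chi_{m-1})$, which
vanishes identically exactly when $\chi\notin mD$. \qed

\smallskip
For $\Omega=\TT^\NN$, $\NN=\{1,2,\dots\}$, we write characters as
$\chi=(\chi_0,\chi_1,\dots)$. Here $\chi_0\in\hat\BB$, and the other coordinates are
integers, almost all zero.

\begin{prop}\label{cut}
Let $k\geq2$ and let $F$ be the indicator function of a set of finite positive measure in
$\BB\times\TT^\NN$. If $\BB=\TT$, assume that $\hat F(1,0)\ne0$. Suppose that for every
$j\ge0$ there is a constant $C_j$ such that
\begin{equation}\tag{$P_j$}
\chi\in 2kD(F)\ \text{ and }\ \chi_i=0\text{ for all }i>j
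\quad\Longrightarrow\quad|\chi_j|\le C_j\,.
\end{equation}
Then there are $\lambda\in\ZZ^\NN$ and a set $\Omega_0\subset\TT^\NN$ of full measure
such that the sections
\[
f_\omega(t)=F(t,\omega+t\lambda),\qquad\omega\in\Omega_0,
\]
are indicator functions of sets of finite measure with the same $k$-deck, and each
translation class contains $f_\omega$ for only a null set of $\omega\in\Omega_0$.
\end{prop}

{\bf Proof:} Let $\Sigma_j$ consist of the $\chi\in kD$ with $\chi_i=0$ for $i>j$. If two
elements of $\Sigma_j$ agree in all coordinates beyond the $i$th, their $i$th coordinates
differ by at most $C_i$, by $(P_i)$. Descending from $i=j$ to $i=0$, we see that
$\Sigma_j$ is bounded. So we can choose integers $\lambda_1,\lambda_2,\dots$ in turn so
that
\[
|\chi_0+\chi_1\lambda_1+\dots+\chi_j\lambda_j|\ge2
\qquad\text{for all }\chi\in\Sigma_j\text{ with }\chi_j\neq0 .
\]
The function $F^\sharp(t,\omega)=f_\omega(t)$ is $F$ composed with a measure-preserving
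automorphism. Its spectrum is $D^\sharp=\{(\xi+n\cdot\lambda,n):(\xi,n)\in D\}$. Hence
\begin{equation}\label{gap}
(\xi,n)\in kD^\sharp,\ |\xi|<2\quad\Longrightarrow\quad n=0 .
\end{equation}
By Fubini's theorem, almost every $f_\omega$ is integrable.

Fix $s_1,\dots,s_{k-1}$. By \eqref{gap} and Lemma~\ref{sumset}, the Fourier coefficients
of
\[
\omega\mapsto\int f_\omega(t)f_\omega(t+s_1)\cdots f_\omega(t+s_{k-1})\,dt
\]
vanish for $n\ne0$, so this function is almost everywhere constant. Taking rational $s_a$
and using the continuity of decks, we find a set $\Omega_0$ of full measure on which the
$k$-deck is constant.

In the same way we may assume that $\hat f_\omega(\xi)=\hat F(\xi,0)$ for $|\xi|<2$ and
$\omega\in\Omega_0$. This value is non-zero for small $\xi$ if $\BB=\RR$, and for $\xi=1$
if $\BB=\TT$. Therefore two of these sections are translates only if they are equal.

There is a point $(\xi,n)\in D^\sharp$ with $n\neq0$. Otherwise $F$ would depend on $t$
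alone, and by $(P_0)$ it would be band-limited. It would then be continuous, hence
constant, contrary to the hypotheses. If also $(\xi,n')\in D^\sharp$, then
$(0,n-n')\in2D^\sharp$, and $n'=n$ by \eqref{gap}. After removing a null set from
$\Omega_0$ we thus have
\[
\hat f_\omega(\xi)=\widehat{F^\sharp}(\xi,n)\,e(n\cdot\omega).
\]
The right side takes each of its values on a null set only. \qed

\smallskip
The quotient $\hat f_{\omega'}/\hat f_\omega$ is the partial character mentioned in the
Introduction. It equals $1$ near the origin, but not everywhere.

\section{Slow functions}\label{slowfunctions}

Until \S\ref{counter} we work with bounded complex functions $F(t,\omega)$ on
$\TT\times\Omega$, for various internal spaces $\Omega$. The symbols $\EE$ and $\PP$
refer to Haar measure in all the variables present. The \emph{mean} of $F$ is
$\mean{F}(t)=\int F(t,\omega)\,d\omega$.

A \emph{correlation of order $j$} of a family of functions is a function of the form
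\[
t\mapsto\int_\Omega\prod_{a=1}^jF_a(t+t_a,\omega+\omega_a)\,d\omega ,
\]
where each $F_a$ is a member of the family or the conjugate of one, and the shifts
$(t_a,\omega_a)$ are arbitrary. The family is \emph{$(k,B)$-slow} if, for $1\le j\le k$,
all its correlations of order $j$ are trigonometric polynomials of degree at most $jB$. A
\emph{slow window of order $k$} is a $\{0,1\}$-valued function $G$ which is $(k,B)$-slow
for some $B$ and satisfies $\EE[G\,e(-t)]\neq0$. For instance, the indicator function of
$\{(t,\omega):\omega<\cos^2\pi t\}$, with $\omega\in[0,1)$, is a slow window of order $1$.

We shall use the following facts freely. A $(k,B)$-slow family stays so if we adjoin
constants and linear combinations. A uniformly bounded $L^1$-limit of $(k,B)$-slow
functions is $(k,B)$-slow. To bound the degree of a correlation, it is enough to bound it
after integrating over some of the internal variables, with the others held fixed.
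Finally, let $F$ be $(k,B)$-slow and consider $N$ translates $F(t+s_a,\omega^a)$ with
independent internal variables $\omega^a$. Their linear combinations are $(k,B)$-slow,
and the products of distinct ones form a $(k,NB)$-slow family. Indeed, a correlation
factors into one correlation of $F$ for each $\omega^a$.

Hoeffding's inequality \cite{H}, applied to real and imaginary parts, says that for
independent complex random variables with $|X_a|\le b$,
\begin{equation}\label{hoeffding}
\PP\Big(\Big|\frac1N\sum_{a=1}^N(X_a-\EE X_a)\Big|>s\Big)\le4\exp(-Ns^2/4b^2).
\end{equation}

\begin{lemma}\label{copies}
Let $G$ be a slow window of order $k$, with constant $B$.
\begin{itemize}
\item[(i)] For $N>B+1$ there is a finite-valued $W_N(t,\omega)$ such that the functions
of $W_N$ form a $(k,NB)$-slow family and, for almost every $t$ and all $s>0$,
\[
|\{\omega:|W_N(t,\omega)-e(t)|>s\}|\le4\exp(-c_GNs^2),
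\]
where $c_G>0$ depends only on $G$.
\item[(ii)] For every $\epsilon>0$ there is a $\TT$-valued function $\zeta$ with
$\PP(\|\zeta\|>\epsilon)<\epsilon$ such that the bounded functions of
\[
T(t;\alpha,\omega)=t+\zeta(t+\alpha,\omega),\qquad(\alpha,\omega)\in\TT\times\Omega,
\]
form a $(k,B')$-slow family for some $B'$.
\end{itemize}
\end{lemma}

{\bf Proof:} (i) Put $g=\EE[G\,e(-t)]$ and
\[
W_N=\frac1{gN}\sum_{a=1}^Ne(-a/N)\,G(t+a/N,\omega^a).
\]
Since $\mean G$ has degree at most $B<N-1$, the mean of $W_N$ is $e(t)$, and
\eqref{hoeffding} gives the estimate. Any function of $N$ variables with values in
$\{0,1\}$ is a linear combination of products of distinct ones, which gives the slowness.

(ii) Write $W_N=|W_N|e(V)$, with $V=0$ where $W_N=0$. Put $\zeta=V-t$ and take $N$ large.
Then $T=V(t+\alpha,\omega)-\alpha$. For fixed $\alpha$, the $\omega$-integral in a
correlation of functions of $T$ is a correlation of functions of $W_N$. \qed

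\smallskip
We call $T$ a \emph{copy of order $k$}, and $T-t$ its \emph{error}. Under Haar measure
the error is independent of $t$, because $t+\alpha$ is. Consequently $T$ is uniformly
distributed and independent of its error.

\section{Rounding}\label{rounding}

Let $k\ge2$ and suppose that a slow window of order $k-1$ exists. Take a prime $q$ and a
copy $T$ of order $k-1$, with constant $B$. For each $i\in\FF_q=\ZZ/q\ZZ$ introduce a
variable $x_i\in\TT$ and a separate set $\eta_i$ of internal variables for $T$. Let $u_i$
be the point of $q^{-1}\ZZ/\ZZ$ nearest to $T(x_i;\eta_i)$. Define
\begin{gather*}
\sigma=\sum_iu_i,\qquad\tau=\sum_ii\,u_i,\qquad r=\sum_i(x_i-u_i),\\
x_*=t-\sum_ix_i,\qquad y=t-r=x_*+\sigma .
\end{gather*}
We represent $\tau$ in $\{0,1/q,\dots,(q-1)/q\}$. The $u_i$ are independent and uniform,
so $\tau$ is uniform too.

\begin{lemma}\label{noise}
We have $\EE\,e(\nu r)=0$ for all integers $\nu$ with $|\nu|>B$. Moreover $\EE\,e(-r)$ is
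as close to $1$ as we please if first $q$ is taken large and then the error of $T$ is
taken small.
\end{lemma}

{\bf Proof:} The $\eta_i$-integral of $e(-\nu u_i)$ is a trigonometric polynomial in
$x_i$ of degree at most $B$, which gives the first claim. Since $T$ is uniform and
independent of its error $\zeta$,
\[
\EE\,e(-r)=\Big(\frac{\sin(\pi/q)}{\pi/q}\,\EE\,e(\zeta)\Big)^q ,
\]
and the $q$th power of the first factor is $1-O(1/q)$. \qed

\smallskip
Let $\omega$ range over a further internal space. By a \emph{remainder} we mean a finite
sum of bounded functions each of which, for some $i\in\FF_q$, is a function of
\[
x_*,\qquad\omega,\qquad(u_l)_{l\neq i}
\]
alone. We say that such a summand \emph{omits} $i$. All of these are regarded as
functions of $t$, with internal variables $(x_l,\eta_l)_l$ and $\omega$.

\begin{prop}\label{remainder}
The mean of a remainder is constant. If $S(t,\omega)$ is $(k,B)$-slow and $K$ is a
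remainder, then $S(y,\omega)+K$ is $(k,B)$-slow.
\end{prop}

{\bf Proof:} Expand a correlation of order $j\le k$. Suppose first that every factor in a
term comes from $S(y,\omega)$. Fix all the $x_l$ and $\eta_l$. In each factor $y$ is then
$t$ plus a constant, so the $\omega$-integral is a correlation of $S$ of order $j$.

Otherwise some factor omits an index $i$. Every factor is a function of shifted versions
of $x_*$, $\omega$ and the $u_l$. Substitute $x_i+t$ for the integration variable $x_i$.
This removes $t$ from $x_*$, so that $t$ now occurs only through $u_i$, and in at most
$j-1$ of the factors. Fix all internal variables except $\eta_i$. The $\eta_i$-integral
is a constant, or a constant times a correlation of order at most $j-1\le k-1$ of
functions of $T$. Its degree is thus at most $(j-1)B$. For $j=1$ this also proves the
first assertion. \qed

\smallskip
For complex $w$, let $\lfloor w\rfloor\in\ZZ[\ii]$ be obtained by rounding down the real
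and imaginary parts. Define
\[
\cR S=\lfloor S(y,\omega)+(1+\ii)\tau\rfloor .
\]

\begin{prop}\label{round}
Let $S$ and $S'$ be bounded, with values in $q^{-1}\ZZ[\ii]$. Then $\cR S-S(y,\omega)$ is
a remainder, and
\[
\mean{\cR S}(t)=\EE_r\,\mean S(t-r),\qquad\PP(\cR S\neq\cR S')\le2\,\EE|S-S'| .
\]
\end{prop}

{\bf Proof:} For fixed $x_*$ and $\omega$, the value $\cR S$ is a function of
$(\sigma,\tau)\in(q^{-1}\ZZ/\ZZ)^2$. Expand it in the characters $e(a\sigma+b\tau)$, with
$a,b\in\FF_q$. For $s\in q^{-1}\ZZ$, the average of $\lfloor s+\tau\rfloor$ over $\tau$
is exactly $s$. So the terms with $b=0$ add up to $S(x_*+\sigma,\omega)=S(y,\omega)$. For
$b\ne0$ the character
\[
e(a\sigma+b\tau)=\prod_ie\big((a+bi)u_i\big)
\]
omits the index $i=-a/b$. This proves the first claim.

Under Haar measure, $(y,\omega)$ is uniform and independent of $\tau$. Hence the
remainder has expectation $0$. Its mean, being constant, is $0$, and the formula for
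$\mean{\cR S}$ follows. Finally, for $s,s'\in q^{-1}\ZZ$ the average of
$|\lfloor s+\tau\rfloor-\lfloor s'+\tau\rfloor|$ over $\tau$ is $|s-s'|$. Apply this to
the real and imaginary parts. \qed

\smallskip
Rounding therefore preserves slowness, but only for functions that already take values in
a lattice. Iterating it to reach ever finer lattices would multiply the amplitude by
$\EE\,e(-r)$ each time, and nothing would be left in the limit.

\section{Amplification}\label{amplification}

We keep $k\ge2$ fixed. With integers $\ell$ and $N$ to be chosen, put
\[
Q=16k,\quad\kappa=1-\frac1{4k},\quad n=k\ell+1,\quad
\delta=\frac1{24kn},\quad\rho=1-3\delta,\quad\theta=2(2/3)^\ell .
\]
Choose a function $v:\TT\to\QQ[\ii]$ with finitely many values such that
$|v(z)-\rho\,e(z)|\le\delta/(10n)$.

Split $t$ into \emph{shares} $z_1,\dots,z_n$, where $z_1,\dots,z_{n-1}$ are new internal
variables and $z_n=t-z_1-\dots-z_{n-1}$. Given $L(t,\omega)$, take independent variables
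$\omega^{im}$ for $1\le i\le n$ and $1\le m\le N$, and set
\[
Z_i=\frac1N\sum_{m=1}^NL(z_i,\omega^{im}).
\]

\begin{lemma}\label{cover}
Let $L$ be $(k,B)$-slow, and for each $i$ let $Y_i$ be any bounded function of
$(z_i,\omega^{i1},\dots,\omega^{iN})$. Then
\begin{equation}\label{amp}
\sum_{I\subset\{1,\dots,n\},\ |I|\le\ell}\ \prod_{i\in I}Y_i\prod_{i\notin I}Z_i
\end{equation}
is $(k,B)$-slow.
\end{lemma}

{\bf Proof:} A term in a correlation of order $j\le k$ involves sets $I_1,\dots,I_j$.
Since $k\ell<n$, some index $i$ lies in none of them. If $i<n$, substitute $z_i+t$ for
$z_i$. In every case $t$ now occurs only in the $i$th share. The integral over
$\omega^{i1},\dots,\omega^{iN}$ is then a constant times a correlation of order $j$ of an
average of independent versions of $L$. Its degree is at most $jB$. \qed

\smallskip
Now let $\cX$ be the set of functions $L$ with values in the finite set
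$\{w\in Q^{-1}\ZZ[\ii]:|w|\le1\}$ that satisfy
\[
|\mean L(t)-\kappa\,e(t)|\le\delta/2\qquad\text{for almost every }t .
\]
For $L\in\cX$, call the index $i$ \emph{good} at a given point if
$|Z_i-\kappa\,e(z_i)|\le\delta$. Put $Y_i=v(z_i)-Z_i$ when $i$ is good, and $Y_i=0$
otherwise. Let $\cA L$ be the sum \eqref{amp} for this choice.

If $i$ is good, then $|Z_i|\le\kappa+\delta$ and
$|Y_i|\le\rho-\kappa+2\delta=1-\kappa-\delta$. So in all cases $|Z_i|+|Y_i|\le1$ and
$|Y_i|\le1/(4k)$. It follows that $|\cA L|\le1$ everywhere. It also follows that, for any
set $J$ of indices,
\begin{equation}\label{tail}
\sum_{I\subset J,\ |I|\ge\ell}\ \prod_{i\in I}|Y_i|\prod_{i\in J\setminus I}|Z_i|
\le2^{-\ell}\prod_{i\in J}(|Z_i|+2|Y_i|)
\le2^{-\ell}\Big(1+\frac1{4k}\Big)^n\le\theta .
\end{equation}

\begin{prop}\label{amplify}
The integers $\ell$ and $N$ can be chosen, depending only on $k$, so that for all
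$L,L'\in\cX$,
\[
|\mean{\cA L}(t)-\rho^ne(t)|\le\frac{3\delta}{10}\quad\text{a.e.},\qquad
\EE|\cA L-\cA L'|\le\frac1{4Q}\,\PP(L\ne L').
\]
\end{prop}

{\bf Proof:} First take $\ell$ so large that $\theta\le\delta/10$ and $16Qn\theta\le1$.
Then take $N\ge8/\delta$ so large that $\beta=4n\exp(-N\delta^2/64)$ satisfies
$2\beta\le\delta/10$ and $16QnN\beta\le1$.

Given $t$ and the shares, \eqref{hoeffding} shows that all indices are good except with
probability at most $\beta$. When they are all good, the sum \eqref{amp} without the
restriction on $|I|$ equals $\prod_iv(z_i)$. This is within $\theta$ of $\cA L$, by
\eqref{tail}, and within $\delta/10$ of $\prod_i\rho\,e(z_i)=\rho^ne(t)$. So the first
quantity to be estimated is at most $\theta+\delta/10+2\beta\le3\delta/10$.

For the second, replace $L$ by $L'$ in the $nN$ summands of the $Z_i$, one at a time.
Consider the step at $(i,m)$. Condition on $t$, the shares and $\omega^{im}$. These
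determine whether the summand changes, an event of probability $\PP(L\neq L')$. The other
summands are conditionally independent, with means within $\delta/2$ of the appropriate
$\kappa\,e(z_l)$. The summand in question can move $Z_i$ by at most $2/N\le\delta/4$. By
\eqref{hoeffding} with $s=\delta/4$, all indices are therefore good both before and after
the step, except with conditional probability at most $\beta$.

In the exceptional case the sum \eqref{amp} changes by at most $2$. Otherwise $Z_i$
changes by some $h$ with $|h|\le2/N$, while $Y_i$ changes by $-h$. The sum then changes by
\[
h\sum_{i\notin I,\ |I|=\ell}\ \prod_{l\in I}Y_l\prod_{l\notin I\cup\{i\}}Z_l ,
\]
which is at most $2\theta/N$ in modulus, by \eqref{tail}. Adding up the steps gives
\[
\EE|\cA L-\cA L'|\le nN(2\theta/N+2\beta)\,\PP(L\neq L')\le\frac1{4Q}\,\PP(L\ne L').\qed
\]

\section{From slow functions to slow windows}\label{windows}

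\begin{theorem}\label{slow}
Slow windows of order $k$ exist for every $k\ge1$.
\end{theorem}

{\bf Proof:} We gave an example for $k=1$. Let $k\geq2$ and assume that there is one of
order $k-1$. Fix $\ell$ and $N$ as in Prop.~\ref{amplify}.

The values of $\cA L$ lie in $H^{-1}\ZZ[\ii]$ for a positive integer $H$ that does not
depend on $L\in\cX$. By Lemma~\ref{noise} we can choose a prime $q>2Q$ with
$H/(Qq)\le\delta/10$, and a copy of order $k-1$ with constant $B$, so that
$|\EE\,e(-r)-1|\le\delta/10$. Let $c$ be the largest integer multiple of $H/(Qq)$ not
exceeding $\kappa\rho^{-n}$. Since $\rho^n\ge1-1/(8k)$, we have $0<c\le1-1/(8k)$. The
function $Qc\,\cA L$ takes values in $q^{-1}\ZZ[\ii]$, and we define
\[
\Phi L=Q^{-1}\,\cR(Qc\,\cA L).
\]

Let $\Omega_1$ be the internal space of the variables $x_i,\eta_i$ of \S\ref{rounding}
and $z_1,\dots,z_{n-1}$ of \S\ref{amplification}. If $L$ has internal space $\Omega$,
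then $\Phi L$ has internal space $\Omega_1\times\Omega^{nN}$. We take for $\Omega$ a
product of copies of $\Omega_1$, one for each vertex of the infinite rooted tree in which
every vertex has $nN$ children. Then $\Omega_1\times\Omega^{nN}=\Omega$.

\smallskip
\emph{The fixed point.} With this $\Omega$, the set $\cX$ is complete for the metric
$\PP(L\neq L')$. It is not empty: it contains
$Q^{-1}\lfloor Q\kappa\,e(t)+(1+\ii)\omega_1\rfloor$, where $\omega_1\in[0,1)$ is any one
coordinate. For $L\in\cX$ we have $|\Phi L|\le c+\sqrt2/Q\le1$. By Props.~\ref{round} and
\ref{amplify},
\[
|\mean{\Phi L}(t)-\kappa\,e(t)|\le\frac{3\delta}{10}+|c\rho^n\,\EE\,e(-r)-\kappa|
\le\frac\delta2 ,
\]
so $\Phi$ maps $\cX$ into itself. The same two propositions give
\[
\PP(\Phi L\ne\Phi L')\le2Q\,\EE|\cA L-\cA L'|\le\tfrac12\,\PP(L\neq L').
\]
Hence $\Phi$ has a fixed point $L\in\cX$.

\smallskip
\emph{The fixed point is $(k,B)$-slow.} Let $L_d$ be obtained from $L$ by integrating out
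the variables at all vertices of depth at least $d$, the root having depth $0$. By
martingale convergence $L_d\to L$ in $L^1$, so it suffices to show that every $L_d$ is
$(k,B)$-slow.

For $d=0$ we have $L_0(t)=\mean L(t)=c\,\EE_r\mean{\cA L}(t-r)$. By Lemma~\ref{noise}
this is a trigonometric polynomial of degree at most $B$, and so it is $(k,B)$-slow.

Suppose that $L_d$ is $(k,B)$-slow. By Prop.~\ref{round},
\[
L=c\,(\cA L)(y,\omega)+K,
\]
where $K$ is a remainder and $\omega$ consists of $z_1,\dots,z_{n-1}$ and all the
variables below the root. Integrate out the variables of depth at least $d+1$. These
belong to $\omega$, so $K$ stays a remainder. In each product in \eqref{amp}, factors
with different indices involve disjoint sets of these variables. Thus $\cA L$ becomes a
sum of the form \eqref{amp}, with $L_d$ in place of $L$ and with some new bounded $Y_i$.
By Lemma~\ref{cover} and Prop.~\ref{remainder}, $L_{d+1}$ is $(k,B)$-slow.

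\smallskip
\emph{The window.} The function $S=(Q/q)(1+\operatorname{Re}L)$ is $(k,B)$-slow and has
values in $q^{-1}\ZZ\cap[0,1)$. Round it once more, with a new set of variables
$x_i,\eta_i$. The result $G=\cR S$ takes only the values $0$ and $1$, and it is
$(k,B)$-slow by Props.~\ref{remainder} and \ref{round}. Finally,
\[
\EE[G\,e(-t)]=\frac Qq\ \EE\,e(-r)\int_\TT\operatorname{Re}\mean L(t)\,e(-t)\,dt\neq0,
\]
because the last integral is within $\delta/2$ of $\kappa/2$. \qed

\section{Counterexamples}\label{counter}

A slow window controls the frequency of the physical variable only, whereas
Prop.~\ref{cut} asks for control of every variable. We obtain it by replacing the
internal variables, one after another, by copies of themselves.

\begin{theorem}\label{main}
Let $k\ge2$ and $\epsilon>0$, and let $E\subset\RR$ have finite positive measure. There
are uncountably many measurable sets $E'\subset\RR$ with $|E\,\triangle\,E'|<\epsilon$
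which all have the same $k$-deck, and no two of which are translates of each other, even
up to null sets.

The same holds in $\TT$ for every measurable $E\subset\TT$ with $\hat\one_E(1)\neq0$.
\end{theorem}

{\bf Proof:} We may assume that $\epsilon<|E|$, and in the case of $\TT$ that
$\epsilon<|\hat\one_E(1)|$. By Thm.~\ref{slow} there is a slow window $G$ of order $2k$,
with constant $B$ say. By Lemma~\ref{copies} there are copies of order $2k$ with
arbitrarily small error.

For $j\geq0$ let $I_j$ be the set of odd multiples of $2^j$ in $\NN$. These infinite sets
partition $\NN$, and every element of $I_j$ exceeds $j$. We construct indicator functions
$F_0,F_1,\dots$ on $\BB\times\TT^\NN$ such that $F_j$ depends only on $t$ and the
coordinates in $I_0\cup\dots\cup I_j$, and satisfies $(P_0),\dots,(P_j)$ with constants
that do not change once they have been chosen. Throughout we check these properties by
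means of Lemma~\ref{sumset}.

\smallskip
\emph{The first function.} For $\BB=\TT$ put $F_0=\one_E(T)$, where $T$ is a copy of
order $2k$. Then $(P_0)$ holds, and $F_0$ is close to $\one_E(t)$ in $L^1$ if the error
of $T$ is small.

For $\BB=\RR$, after removing a small part of $E$ and rescaling, we may assume that
$E\subset[-1/8,1/8]$. Let $E^*$ be its image in $\TT$, and let $\epsilon'>0$ be small.
Let $G_j$ be the indicator function of $\{\operatorname{Re}W_{N_j}>1/2\}$. By
Lemma~\ref{copies}(i) we can choose $N_j=O(j+1)$ so that, almost everywhere,
\[
\mean{G_j}(t)\ge1-\epsilon'4^{-j}\ \text{ if }\|t\|\le1/8,\qquad
\mean{G_j}(t)\le\epsilon'4^{-j}\ \text{ if }\|t\|\ge1/4 .
\]
Using disjoint sets of coordinates from $I_0$ for the different factors, put
\[
F_0(t,\omega)=\one_{E^*}\big(T(t;\eta)\big)\prod_{j\ge0}G_j(2^{-j}t,\omega^j).
\]
For $2^{j-2}\le|t|\le2^{j-1}$ the factor $G_j$ has mean at most $\epsilon'4^{-j}$. So the
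integral of $F_0$ over $|t|\geq1/4$ is at most $\epsilon'$. For $t\in E$ all the $G_j$
equal $1$, except with probability at most $2\epsilon'$. Hence $F_0$ is again as close as
we please to $\one_E(t)$ in $L^1$.

Let $B'$ be the constant of $T$. The integral over $\omega$ of a product of $2k$
translates of a partial product has its frequencies in $[-C_0,C_0]$, where
\[
C_0=2k\Big(B'+B\sum_j2^{-j}N_j\Big)<\infty .
\]
By bounded convergence the same is true for $F_0$, and this is $(P_0)$. In both cases we
arrange that $\|F_0-\one_E\|_1<\epsilon/2$.

\smallskip
\emph{The inductive step.} Let $j\ge1$. Take a copy of order $2k$ whose internal
variables $(\alpha,\eta)$ are the coordinates in $I_j$, on which $F_{j-1}$ does not
depend. Obtain $F_j$ from $F_{j-1}$ by the substitution
\[
\omega_j\ \longmapsto\ T(\omega_j;\alpha,\eta)=\omega_j+\zeta(\omega_j+\alpha,\eta).
\]
Translation is continuous in $L^1$, so for a small enough error
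$\|F_j-F_{j-1}\|_1<2^{-j-1}\epsilon$.

Let $P$ be a product of $2k$ translates of $F_j$. Fix all the variables other than
$\omega_j,\alpha,\eta$. The integral of $P$ over $(\alpha,\eta)$ is a correlation of
functions of $T$, and so it is a trigonometric polynomial in $\omega_j$ whose degree is
bounded by some $C_j$. As all indices in $I_j$ exceed $j$, this proves $(P_j)$.

Now let $i<j$, and let $\chi$ vanish beyond the $i$th coordinate, with $|\chi_i|>C_i$. In
the integral defining $\hat P(\chi)$, replace the variable $\alpha$ by
$\alpha'=\omega_j+\alpha$. For fixed $(\alpha',\eta)$, every factor of $P$ is a translate
of $F_{j-1}$. The character $\chi$ does not involve $\omega_j$, $\alpha$ or $\eta$. So
the integral over the remaining variables vanishes, by $(P_i)$ for $F_{j-1}$. Thus $F_j$
satisfies $(P_i)$ with the same constant.

\smallskip
\emph{The limit.} The $F_j$ converge in $L^1$ to an indicator function $F$ with
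$\|F-\one_E\|_1<\epsilon$. Products of translates converge in $L^1$ as well, so $F$
satisfies every $(P_j)$. Our assumptions on $\epsilon$ give $\int F>0$, and
$\hat F(1,0)\ne0$ in the case of $\TT$. So Prop.~\ref{cut} applies. Since
\[
\int\|f_\omega-\one_E\|_1\,d\omega=\|F-\one_E\|_1<\epsilon ,
\]
we have $\|f_\omega-\one_E\|_1<\epsilon$ for a set of $\omega\in\Omega_0$ of positive
measure. These sections have the same $k$-deck. Each translation class accounts for only
a null set of $\omega$, so uncountably many classes occur. \qed

\smallskip
{\bf Remarks:}
\begin{itemize}
\item[(i)] Since the family is uncountable, allowing reflections does not restore
uniqueness. Taking products with a cube gives counterexamples in every $\RR^d$.
\item[(ii)] By the positive result of \cite{JK}, the sets on the line are necessarily
unbounded when $k\ge3$. We make no claim that they can be taken open, or with boundary of
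measure zero.
\end{itemize}

\section{Connections with point processes}\label{pp}

Fix an irrational number $a$. A measurable window $W\subset\TT$ and a uniformly
distributed point $x\in\TT$ define the random set
\[
\Lambda_W=\{m\in\ZZ:x+ma\in W\}.
\]
This is a cut and project set with internal group $\TT$, although the window need not be
regular. As a factor of a rotation, it is an ergodic point process with pure point
spectrum. Deng and Moody \cite{DM} discuss a suggestion of Mermin that for pure point
structures the second and third moments should determine all the others. They prove it
for regular model sets with real internal space, and refute it in general. For measurable
windows it fails at every order, already for a single rotation of the circle.

\begin{theorem}\label{process}
For every $k$ there are uncountably many windows $W\subset\TT$ for which the processes
$\Lambda_W$ have the same moments up to order $k$ and pairwise different laws.
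\end{theorem}

{\bf Proof:} Apply Thm.~\ref{main} to a half circle, with $\epsilon$ so small that all
the resulting windows have $\hat\one_W(1)\neq0$. The probability that $\Lambda_W$
contains $0,m_1,\dots,m_{j-1}$ is $\gamma_W^{(j)}(m_1a,\dots,m_{j-1}a)$. So the moments
agree up to order $k$.

If two of the laws were equal, then by continuity the two windows would have the same
decks of every order. The Fourier transform of the $(\nu+1)$-deck at $(-1,\dots,-1)$ is
$\hat\one_W(-1)^\nu\,\hat\one_W(\nu)$. The case $\nu=1$ lets us translate one window so
that the first Fourier coefficients agree. Then all the Fourier coefficients agree, and
the windows are translates, which is a contradiction. \qed

\end{document}
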